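# Three terms suffice: Berry–Esseen bounds on the Poisson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Kolmogorov bound of Eichelsbacher and Thäle and its later refinement by Lachièze-Rey, Peccati and Yang. As a consequence, the three-term Wasserstein inequality of Last, Peccati and Schulte also holds in Kolmogorov distance:
$$d_K\le 16\gamma_1+11\gamma_2+4\gamma_3 .$$
The same is true of Trauthwein's low-moment version. We also prove a reverse inequality for increasing functionals, find exact rates for singular edge-length sums of the Gilbert graph, and show that the supremum term of Eichelsbacher and Thäle cannot simply be deleted.

## 1. Setting and previous results

Let $\eta$ be a Poisson measure with $\sigma$-finite intensity $\mu$ on a standard Borel space $\mathcal Z$. The operators $D,L,\delta$ are as in the source paper [ET]. In particular, $D_xF=F(\eta+\delta_x)-F(\eta)$ and $D^2_{x,y}=D_yD_x$. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\mu)$ and $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. The variable $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$.

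Throughout, $F\in\operatorname{dom}D$ and $\mathbb EF=0$. Write $d_K=d_K(F,Z)$, $d_W=d_W(F,Z)$, and
$$u=-DL^{-1}F,\qquad T=\langle DF,u\rangle,\qquad \alpha=\mathbb E|1-T|,\qquad M_s=\int\mathbb E|D_xF|^s\,\mu(dx).$$

**Abstract bounds.** Peccati, Solé, Taqqu and Utzet [PSTU] proved $d_W\le\alpha+\mathbb E\langle (DF)^2,|u|\rangle$. Improving on Schulte [S], the main theorem of [ET] states that
$$d_K\le\alpha+\mathbb E\Big[\big(\tfrac{\sqrt{2\pi}}8+\tfrac12|F|\big)\langle (DF)^2,|u|\rangle\Big]+\Lambda,\qquad \Lambda=\sup_y\mathbb E\langle DF\,D\mathbf 1(F>y),|u|\rangle. \tag{1}$$
Lachièze-Rey, Peccati and Yang [LPY], using an idea of Shao and Zhang [SZ], removed the middle term. Under integrability assumptions they obtained
$$d_K\le\alpha+2\,\mathbb E\big|\delta(DF\,|u|)\big|. \tag{2}$$
Integration by parts gives $\Lambda\le\mathbb E|\delta(DF\,|u|)|$, and this is the standard way of estimating $\Lambda$.

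**Second-order Poincaré inequalities.** Let $\mathbb EF^2=1$ and put
$$\gamma_1=2\Big(\int\big[\mathbb E(D_{x_1}F)^2(D_{x_2}F)^2\big]^{1/2}\big[\mathbb E(D^2_{x_1,y}F)^2(D^2_{x_2,y}F)^2\big]^{1/2}d\mu^3\Big)^{1/2},$$
$$\gamma_2=\Big(\int\mathbb E(D^2_{x_1,y}F)^2(D^2_{x_2,y}F)^2\,d\mu^3\Big)^{1/2},\qquad\gamma_3=M_3 .$$
Last, Peccati and Schulte [LPS] proved
$$d_W\le\gamma_1+\gamma_2+\gamma_3,\qquad d_K\le\gamma_1+\dots+\gamma_6 .$$
Here $\gamma_5=M_4^{1/2}$, and $\gamma_4,\gamma_6$ involve fourth moments of $F$, $DF$ and $D^2F$. From (2) one gets $d_K\le C(\gamma_1+\gamma_2+\gamma_5+\gamma_6)$.

For $p\in(1,2]$ let $p'=p/(p-1)$ and
$$\gamma_{1,p}^p=\int\Big(\int\|D_xF\|_{2p}\|D^2_{x,y}F\|_{2p}\,\mu(dx)\Big)^p\mu(dy),\qquad \gamma_{2,p}^p=\int\Big(\int\|D^2_{x,y}F\|_{2p}^2\,\mu(dx)\Big)^p\mu(dy).$$
Trauthwein [T] proved $d_W\le C(\gamma_{1,p}+\gamma_{2,p}+M_s)$ for $s\in(2,3]$. In her Kolmogorov bound, $M_s$ is replaced by $M_{2p}^{1/p}$ and three further terms involving $D^2F$.

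On a fixed chaos there is also the fourth moment bound of Döbler and Peccati [DP]. I further recall a recent preprint of Trauthwein and Yukich with fewer error terms, expressed through fourth moments of difference operators, but I cannot quote it precisely.

Every general second-order Kolmogorov bound that I know either needs fourth moments or contains $M_{2p}^{1/p}$. None of them gives the classical Berry–Esseen rate under third moments, even on the first chaos. This account is from memory, and the claims of novelty below are relative to it.

## 2. New results

Let $\mathcal L$ be the set of 1-Lipschitz functions $\psi:\mathbb R\to\mathbb R$ with $\psi(0)=0$. Define
$$S_\psi=\langle\psi(DF),|u|\rangle,\qquad \rho_p=\sup_{\psi\in\mathcal L}\|S_\psi-\mathbb ES_\psi\|_p,\qquad \beta=\mathbb E\big\langle\min\{(DF)^2,2|DF|\},|u|\big\rangle .$$
The number $\beta$ is always finite, and the supremum in $\rho_p$ is outside the norm. Define also
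$$\psi_r(v)=\begin{cases}(v-r)_+,&r\ge0,\\ (r-v)_+,&r<0,\end{cases}\qquad H(r)=S_{\psi_r},\qquad c_0=(2\pi)^{-1/2}.$$

**Theorem 1.**

(a) *Let $g:\mathbb R\to[0,\infty]$ be any deterministic Borel function with $G=\int g<\infty$. Put $\Lambda(g)=\sup_y\mathbb E\big(H(y-F)-g(y-F)\big)_+$. Then*
$$d_K\le\alpha+2\Lambda(g)+2c_0G+2\sqrt{c_0G\,d_K},\qquad\text{and hence}\qquad d_K\le2\alpha+4\Lambda(g)+4G. \tag{3}$$

(b) *For $p\in(1,2]$ and $K_p=8/(2^{1/p'}-1)$,*
$$d_K\le2\alpha+4\beta+K_p\,\rho_p. \tag{4}$$

By definition, $\psi_{y-F}(D_xF)\le D_xF\,D_x\mathbf 1(F>y)$. So the choice $g=0$ gives $d_K\le\alpha+2\Lambda$, which implies (2), and implies (1) up to a factor 2.

The new feature is that any deterministic profile $g$ may be subtracted, at the price of its integral only. This leads to (4), which contains neither an indicator of $F$ nor a Skorohod integral.

**Theorem 2.** *Let $\mathbb EF^2=1$. Then*
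$$\boxed{\,d_K\le16\gamma_1+11\gamma_2+4\beta\le16\gamma_1+11\gamma_2+4\min\{\gamma_3,\gamma_5\}.\,} \tag{5}$$
*Moreover, for all $p\in(1,2]$ and $s\in(2,3]$,*
$$d_K\le39p'(\gamma_{1,p}+\gamma_{2,p})+8\min\{M_s,M_{2p}^{1/p}\}. \tag{6}$$

Up to constants (depending on $p$ in (6)), these bounds are never larger than the second-order Kolmogorov bounds of [LPS], [LPY] and [T] described above. Every Wasserstein rate obtained from the two three-term inequalities of Section 1 is now also a Kolmogorov rate, with no further hypotheses.

For increasing functionals, $\beta$ is the correct leading term.

**Theorem 3.** *There is an absolute constant $C$ such that, if $DF\ge0$, then*
$$\min\{\beta,1\}\le C(d_K+\alpha+\rho_1).$$

The next result shows that the gain over earlier bounds can be polynomial. Let $\eta$ have unit intensity on $W_t=[0,t^{1/d}]^d$. Let $h:\mathbb R^d\to[0,\infty)$ be even and measurable, with bounded support and $0<\int h^2<\infty$. Put
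$$U_t=\frac12\sum_{(x,y)\in\eta^2_{\ne}}h(x-y),\qquad F_t=\frac{U_t-\mathbb EU_t}{\sqrt{\operatorname{Var}U_t}},\qquad \ell(t)=\int h^2\min\{1,h/\sqrt t\}.$$

**Theorem 4.** *As $t\to\infty$, $d_K(F_t,Z)=O(\ell(t))$. If $\int h^3=\infty$, then $d_K(F_t,Z)\asymp\ell(t)$. In particular, $d_K(F_t,Z)=O(t^{-1/2})$ if and only if $\int h^3<\infty$.*

For the Gilbert graph functional $h(v)=|v|^{-a}\mathbf 1(0<|v|\le1)$, evaluating $\ell(t)$ gives:

| Range | $d_K(F_t,Z)$ |
|---|---|
| $0\le a<d/3$ | $O(t^{-1/2})$ |
| $a=d/3$ | $\asymp t^{-1/2}\log t$ |
| $d/3<a<d/2$ | $\asymp t^{1-d/(2a)}$ |

The rate $t^{-1/2}$ was known for $a<d/4$ [RST]. For $d/4\le a<d/2$, [T] gives $t^{1/p-1}$ for $p<d/(2a)$, and no bound containing $M_{2p}^{1/p}$ can do better. At $a=d/3$ that rate is slower than $t^{-1/3}$.

Finally, neither $\Lambda$ in (1) nor $\rho_p$ in (4) can be omitted, whatever the constants.

**Proposition 5.** *There is a constant $C$ such that, for each $a\in(0,1)$, some centred Poisson functional $F\in\operatorname{dom}D$ satisfies*
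$$\alpha+\mathbb E\big[(1+|F|)\langle(DF)^2,|u|\rangle\big]\le Ca^2\qquad\text{and}\qquad d_K\ge a/C.$$

**Credit for ideas.** Smoothing followed by a recursive inequality for the distance is classical; see [B], and [SY] on the Poisson space. Comparing a random Stein kernel with its mean appears in [CS] and [CRX]. Their kernels contain indicators of the increments. The integrated kernel $H$ used here is Lipschitz in $DF$ and monotone on each half-line, and these two properties yield (5). Theorem 3 is in the spirit of Hall and Barbour [HB].

### Facts used

**(F1) Integration by parts** [PSTU, LPS]. For Lipschitz $f$,
$$\mathbb E[Ff(F)]=\mathbb E\langle f(F+DF)-f(F),u\rangle .$$
In particular $\mathbb ET=\mathbb EF^2$. The chaos expansion also gives $\mathbb E\langle u,u\rangle\le\mathbb EF^2$.

**(F2) Mehler's formula** [LPS, Section 3]. Obtain $\eta_s$ by retaining each point of $\eta$ independently with probability $s$ and adding an independent Poisson measure of intensity $(1-s)\mu$. Then $\eta_s$ has the law of $\eta$, and almost everywhere
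$$u_x=\int_0^1\mathbb E[D_xF(\eta_s)\mid\eta]\,ds,\qquad D_yu_x=\int_0^1s\,\mathbb E[D^2_{x,y}F(\eta_s)\mid\eta]\,ds .$$
Hence $\|u_x\|_q\le\|D_xF\|_q$ for $q\ge1$.

**(F3) Poincaré inequalities** ([LPS] for $p=2$, [T] in general). For an integrable Poisson functional $S$ and $p\in(1,2]$,
$$\mathbb E|S-\mathbb ES|^p\le2^{2-p}\,\mathbb E\int|D_yS|^p\,\mu(dy).$$

## 3. Proof of Theorem 1

**Lemma.** *Let $I$ be a compact interval of length $\varepsilon>0$. There is $f\in C^1(\mathbb R)$, with $f'$ Lipschitz and $|f'|\le1$, such that*
$$f'(w)-wf(w)=\frac1\varepsilon\int_I\big(\mathbf 1(w\le z)-\Phi(z)\big)\,dz. \tag{7}$$
*Moreover $|f''|\le k$ a.e., where $0\le k\le1/\varepsilon$, $\int k\le2$, and every set $\{k>t\}$ is an interval.*

*Proof.* Let
$$m(w)=\frac{\Phi(w)}{\varphi(w)}=\int_0^\infty e^{tw-t^2/2}\,dt .$$
All derivatives of $m$ are positive, and $m'(-\infty)=0$. We have $m'=1+wm$ and $m''=m+wm'$. The first of these identities gives
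$$(1-\Phi(z))\,m'(z)+\Phi(z)\,m'(-z)=1. \tag{8}$$

The usual Stein solution $f_z$ for $\mathbf 1(\cdot\le z)$ equals $(1-\Phi(z))m(w)$ for $w\le z$ and $\Phi(z)m(-w)$ for $w>z$. Put
$$\nu_z(w)=(1-\Phi(z))\,m''(w)\,\mathbf 1(w\le z)+\Phi(z)\,m''(-w)\,\mathbf 1(w>z).$$
By (8), $\nu_z$ is a probability density, and $f_z'(w)=\int_{-\infty}^w\nu_z-\mathbf 1(w>z)$ for $w\ne z$. In particular $|f_z'|\le1$.

Next, $\int_{-\infty}^w\Phi=\varphi(w)m'(w)$ and $\int_w^\infty(1-\Phi)=\varphi(w)m'(-w)$. Using (8) again,
$$\int_{\mathbb R}\nu_z(w)\,dz=\varphi(w)\big[m''(w)m'(-w)+m''(-w)m'(w)\big]=\varphi(w)\big[m(w)m'(-w)+m(-w)m'(w)\big]=1 .$$

Set $f=\varepsilon^{-1}\int_If_z\,dz$ and $\bar\nu=\varepsilon^{-1}\int_I\nu_z\,dz$. Then (7) holds, $|f'|\le1$, and
$$f''=\bar\nu-\varepsilon^{-1}\mathbf 1_I,\qquad0\le\bar\nu\le\varepsilon^{-1},\qquad\int\bar\nu=1 .$$
Since $m''$ is increasing, $\bar\nu$ increases to the left of $I$ and decreases to the right of $I$. So $k=\varepsilon^{-1}\mathbf 1_I+\bar\nu\,\mathbf 1_{I^c}$ has the required properties. ∎

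**Proof of (a).** The function $z\mapsto\mathbb P(F\le z)$ is nondecreasing and $\Phi$ is $c_0$-Lipschitz. Averaging their difference over $[z,z+\varepsilon]$ or $[z-\varepsilon,z]$ and using (7), we get
$$d_K\le\frac{c_0\varepsilon}2+\sup_{|I|=\varepsilon}\big|\mathbb E[f'(F)-Ff(F)]\big|. \tag{9}$$
Taylor's formula reads
$$f(w+v)-f(w)-vf'(w)=\int_{\mathbb R} f''(w+r)\,\psi_r(v)\,dr .$$
Together with (F1), it gives
$$\big|\mathbb E[f'(F)-Ff(F)]\big|\le\alpha+\mathbb E\int k(F+r)H(r)\,dr. \tag{10}$$

We use $H\le(H-g)_++g$. After the substitution $y=F+r$, the first summand contributes
$$\int k(y)\,\mathbb E\big(H(y-F)-g(y-F)\big)_+\,dy\le2\Lambda(g).$$
For the second summand, note that every interval $J$ satisfies $\mathbb P(F\in J)\le c_0|J|+2d_K$. The sets $\{k>t\}$ are intervals, so for every deterministic $r$,
$$\mathbb Ek(F+r)=\int_0^{1/\varepsilon}\mathbb P\big(k(F+r)>t\big)\,dt\le c_0\int k+\frac{2d_K}\varepsilon\le2c_0+\frac{2d_K}\varepsilon .$$
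Thus (9) and (10) yield
$$d_K\le\alpha+2\Lambda(g)+2c_0G+\frac{c_0\varepsilon}2+\frac{2G\,d_K}\varepsilon .$$
Taking the infimum over $\varepsilon>0$ proves the first inequality in (3). The second follows from $2\sqrt{c_0Gd_K}\le d_K/2+2c_0G$ and $8c_0<4$. ∎

**Proof of (b).** Assume $\rho:=\rho_p<\infty$, and write $\bar H(r)=\mathbb EH(r)$. On each half-line, $H$ and $\bar H$ are nonincreasing functions of $|r|$. For $j\ge1$ let $\lambda_j=2^{j/p}\rho/p'$, and define
$$g(r)=\bar H(r/2)+\lambda_j\qquad\text{for }2^{-j}\le|r|<2^{1-j}.$$
Set $g(r)=0$ for $|r|\ge1$, and $g(0)=\infty$. Then
$$G=\int_{-1}^1\bar H(r/2)\,dr+\frac{2\rho}{p'}\sum_{j\ge1}2^{-j/p'}. \tag{11}$$

Let $V_j^\pm=H(\pm2^{-j})-\bar H(\pm2^{-j})$. Since $\psi_r\in\mathcal L$, we have $\|V_j^\pm\|_p\le\rho$. If $2^{-j}\le\pm r<2^{1-j}$, monotonicity gives $H(r)-g(r)\le V_j^\pm-\lambda_j$. Therefore
$$\sup_r\,(H(r)-g(r))_+\le H(1)+H(-1)+\sum_{j\ge1}\sum_\pm(V_j^\pm-\lambda_j)_+ .$$
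Young's inequality $v\le b/p'+|v|^p/(pb^{p-1})$, with $b=2^{j/p}\rho$, gives $\mathbb E(V_j^\pm-\lambda_j)_+\le2^{-j/p'}\rho/p$. This estimate is trivial if $\rho=0$. Hence
$$\Lambda(g)\le\bar H(1)+\bar H(-1)+\frac{2\rho}p\sum_{j\ge1}2^{-j/p'}. \tag{12}$$

For every real $v$,
$$\int_{-1}^1\psi_{r/2}(v)\,dr+\psi_1(v)+\psi_{-1}(v)=\int_0^1(|v|-r/2)_+\,dr+(|v|-1)_+\le\min\{v^2,2|v|\}.$$
Indeed, the middle expression is at most $v^2$ when $|v|\le1$, and equals $2|v|-5/4$ otherwise. Adding (11) and (12) now gives
$$G+\Lambda(g)\le\beta+\frac{2\rho}{2^{1/p'}-1},$$
and (3) gives (4). ∎

## 4. Proof of Theorem 2

Let $\psi,\chi\in\mathcal L$ and $S=\langle\psi(DF),\chi(u)\rangle$. This variable is integrable, and both $T$ and $S_\psi$ have this form. By the Mecke formula, the integral defining $S$ also converges absolutely at $\eta+\delta_y$, for almost every $(\eta,y)$. So $D_y$ may be taken under the integral.

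The product rule $D(AB)=A\,DB+B\,DA+DA\,DB$, the Lipschitz property and (F2) give
$$|D_yS|\le\int\Big(|u_x||D^2_{x,y}F|+|D_yu_x||D_xF|+|D_yu_x||D^2_{x,y}F|\Big)\mu(dx)\le\int_0^1\mathbb E[A_1+sA_2+sA_3\mid\eta]\,ds,$$
where
$$\begin{aligned}A_1&=\int|D_xF(\eta_s)|\,|D^2_{x,y}F(\eta)|\,\mu(dx),\\ A_2&=\int|D_xF(\eta)|\,|D^2_{x,y}F(\eta_s)|\,\mu(dx),\\ A_3&=\int|D^2_{x,y}F(\eta_s)|\,|D^2_{x,y}F(\eta)|\,\mu(dx).\end{aligned}$$

Fix $s$. Expand $A_i^2$ as a double integral and apply Cauchy–Schwarz to the expectation, separating the factors evaluated at $\eta$ from those evaluated at $\eta_s$. This bounds the norms of $A_1,A_2,A_3$ in $L^2(\mathbb P\otimes\mu(dy))$ by $\gamma_1/2$, $\gamma_1/2$ and $\gamma_2$. By the Minkowski and Hölder inequalities, their norms in $L^p(\mathbb P\otimes\mu(dy))$ are at most $\gamma_{1,p}$, $\gamma_{1,p}$ and $\gamma_{2,p}$.

Now apply (F3), Minkowski's inequality in $s$, and conditional Jensen. Since $\mathbb ET=1$ and $2^{2/p-1}\le2$,
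$$\max\{\alpha,\rho_2\}\le\tfrac34\gamma_1+\tfrac12\gamma_2,\qquad\max\{\alpha,\rho_p\}\le3\gamma_{1,p}+\gamma_{2,p}. \tag{13}$$

It remains to estimate $\beta$. For $\theta\in[0,1]$,
$$\beta\le2^{1-\theta}\,\mathbb E\langle|DF|^{1+\theta},|u|\rangle .$$
With $\theta=s-2$, Hölder's inequality and (F2) give $\beta\le2^{3-s}M_s$. With $\theta=2-2/p$ we have $\theta/2+1/p=1$, so Hölder's inequality on $\mathbb P\otimes\mu$, (F1) and (F2) give
$$\beta\le2^{1-\theta}\,\|u\|_{L^2}^{\theta}\,\|u\|_{L^{2p}}^{1-\theta}\,\|DF\|_{L^{2p}}^{1+\theta}\le2^{2/p-1}M_{2p}^{1/p}.$$
The cases $s=3$ and $p=2$ give $\beta\le\min\{\gamma_3,\gamma_5\}$.

Insert these estimates and (13) into (4). Since $2+K_2=10+8\sqrt2<64/3$, we obtain (5). Since $2+K_p\le2+8p'/\log2\le13p'$, we obtain (6). ∎

## 5. Proof of Theorem 3

All constants in this section are absolute. By (F2), $u\ge0$. We use the elementary bound
$$|\mathbb Eb(F)-\mathbb Eb(Z)|\le d_K\int|b'|,\qquad b\in C^1,\ b'\in L^1. \tag{14}$$
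Let $f(w)=\varphi(w+2)$ and define
$$R_v(w)=f(w+v)-f(w)-vf'(w),\qquad Q(w)=\int u_x\,R_{D_xF}(w)\,\mu(dx),\qquad\bar Q(w)=\mathbb EQ(w).$$

*Step 1: the remainder is small.* By (F1),
$$\mathbb E[f'(F)-Ff(F)]=\mathbb E[f'(F)(1-T)]-\mathbb EQ(F).$$
Apply (14) to $b(w)=f'(w)-wf(w)$, for which $\mathbb Eb(Z)=0$. This gives $|\mathbb EQ(F)|\le\alpha+Cd_K$.

*Step 2: replacing $Q$ by its mean.* By Fourier inversion,
$$R_v(w)=\frac1{2\pi}\int e^{it(w+2)-t^2/2}\,(e^{itv}-1-itv)\,dt .$$
As functions of $v$, the real and imaginary parts of the last factor vanish at $0$ and have Lipschitz constants at most $|t|$ and $2|t|$. Hence
$$\mathbb E\sup_w|Q(w)-\bar Q(w)|\le\frac{3\rho_1}{2\pi}\int|t|e^{-t^2/2}\,dt\le\rho_1 .$$

*Step 3: replacing $F$ by $Z$.* We have $\int|R_v'|\le\min\{\frac12v^2\int|f'''|,\ 2|v|\int|f''|\}$. So (14) and Fubini's theorem give $|\mathbb E\bar Q(F)-\mathbb E\bar Q(Z)|\le C\beta\,d_K$.

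*Step 4: a lower bound.* The function $\tilde f(v)=\mathbb Ef(Z+v)=(4\pi)^{-1/2}e^{-(v+2)^2/4}$ satisfies $\tilde f''>0$ on $[0,\infty)$. With $c=\frac12\min_{[0,2]}\tilde f''>0$, we get for $v\ge0$
$$\mathbb ER_v(Z)=\int_0^v(v-r)\tilde f''(r)\,dr\ge c\min\{v^2,2v\}.$$
Therefore $\mathbb E\bar Q(Z)\ge c\beta$.

The four steps together give
$$c\beta\le\alpha+\rho_1+Cd_K+C\beta\,d_K .$$
If $d_K\le c/(2C)$, the last term is absorbed on the left. Otherwise $1\le2Cd_K/c$. In both cases the theorem follows. ∎

## 6. Proof of Theorem 4

Constants may depend on $h$ and $d$, and $t$ is large. Note that $h$ is integrable. The variable $U_t$ has a chaos expansion of order two, so $F_t\in\operatorname{dom}D$, and
$$\sigma^2:=\operatorname{Var}U_t=\int_{W_t}\Big(\int_{W_t}h(x-y)\,dy\Big)^2dx+\frac12\iint_{W_t^2}h(x-y)^2\,dx\,dy\asymp t .$$
With $X_x=\sum_{y\in\eta}h(x-y)$, we have
$$D_xF_t=\frac{X_x}\sigma\ge0,\qquad D^2_{x,y}F_t=\frac{h(x-y)}\sigma,\qquad u_x=\frac{X_x+\mathbb EX_x}{2\sigma}.$$
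The last identity follows from (F2).

**The terms $\gamma_1$ and $\gamma_2$.** Directly, $\gamma_2^2\le\sigma^{-4}\,t\,(\int h^2)^2\le C/t$.

The joint cumulants of $X_{x_1},X_{x_2}$ are $\kappa_{ij}=\int_{W_t}h(x_1-y)^ih(x_2-y)^j\,dy$. Those of order one and two are uniformly bounded, and $\kappa_{21},\kappa_{12}\le C\kappa_{22}^{1/2}$ by Cauchy–Schwarz. The moment–cumulant formula gives
$$\mathbb EX_{x_1}^2X_{x_2}^2\le C(1+\kappa_{22})\le C\big(1+(h^2*h^2)(x_1-x_2)\big).$$
Since $h^2*h^2\in L^1$ and $h*h\in L^1\cap L^2$,
$$\gamma_1^2\le\frac{Ct}{\sigma^4}\int\big(1+(h^2*h^2)^{1/2}\big)\,(h*h)\le\frac Ct .$$

**The term $\beta$.** Let $\omega(v)=v^2\min\{v,2\}$ for $v\ge0$, and $B=\int_{W_t}\mathbb E\,\omega(X_x/\sigma)\,dx$. For $Y\ge0$, Chebyshev's association inequality gives $\mathbb EY\cdot\mathbb E[Y\min\{Y,2\}]\le\mathbb E\omega(Y)$. The formula for $u_x$ therefore yields $B/2\le\beta\le B$.

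Since $\omega(v)/v$ is nondecreasing, $\omega$ is superadditive. By the Mecke formula and the bounded support of $h$,
$$B\ge\iint_{W_t^2}\omega\big(h(x-y)/\sigma\big)\,dx\,dy\ge\frac t2\int\omega(h/\sigma)\ge c\,\ell(t).$$

For the upper bound, write $X_x=X'+X''$, where $X'$ collects the summands that are at most $\sqrt t$. Then
$$\mathbb E(X')^3\le\int_{\{h\le\sqrt t\}}h^3+C,\qquad\mathbb E(X'')^2\le C\int_{\{h>\sqrt t\}}h^2 .$$
As $\omega(v+w)\le8v^3+16w^2$, we obtain $B\le C(\ell(t)+t^{-1/2})$.

The quantity $\sqrt t\,\ell(t)=\int h^2\min\{\sqrt t,h\}$ increases to $\int h^3\in(0,\infty]$. Hence $\beta\asymp\ell(t)$. Also $\ell(t)\to0$ by dominated convergence.

**Conclusion.** Inequality (5) gives $d_K\le C\ell(t)$. Theorem 3, together with (13) and $\rho_1\le\rho_2$, gives $d_K\ge c\,\ell(t)-Ct^{-1/2}$. If $\int h^3=\infty$, then $t^{-1/2}=o(\ell(t))$, so $d_K\asymp\ell(t)$. If $\int h^3<\infty$, then $\ell(t)=O(t^{-1/2})$. ∎

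## 7. Proof of Proposition 5

Fix a smooth function $\zeta_*:\mathbb R\to[1,3]$ with compactly supported derivative and $\zeta_*(w)=2-w$ for $|w|\le\frac12$. Put
$$\zeta(w)=a\,\zeta_*(w/a),\qquad\xi=\frac{\zeta'}{2\zeta}.$$
Take $\mathcal Z=\{1,2\}$ with $\mu(\{1\})=\mu(\{2\})=n$, and let $N_i=\eta(\{i\})$. Set
$$X=\frac{N_1-n}{\sqrt n},\qquad Y=\frac{N_2-n}{\sqrt n},\qquad\tau=(-1)^{N_2}.$$

Functions of $(N_1,N_2)$ of polynomial growth belong to $\operatorname{dom}L\subset\operatorname{dom}D$. On them $L=L_1+L_2$, where $L_i$ is the birth–death generator in which $N_i$ increases at rate $n$ and decreases at rate $N_i$. Thus $LX=-X$, $LY=-Y$, $L\tau=-2(n+N_2)\tau$, and $L\,b(X)=b_n(X)$ with
$$b_n(w)=n\big[b(w+n^{-1/2})-2b(w)+b(w-n^{-1/2})\big]-\sqrt n\,w\big[b(w)-b(w-n^{-1/2})\big].$$
For $b\in\{\zeta,\xi\}$, the derivative $b'$ is smooth and compactly supported. So $b_n$ and $b_n'$ are bounded uniformly in $n$.

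Define
$$V=X+\frac{Y\xi(X)}{\sqrt n}+\frac{\tau\zeta(X)}{4n},\qquad F=-LV .$$
Then $\mathbb EF=0$, $u=DV$, and
$$F=X+\tau\zeta(X)+\frac Y{\sqrt n}\Big(\xi(X)-\xi_n(X)+\frac\tau2\zeta(X)\Big)-\frac{\tau\zeta_n(X)}{4n}.$$

Write $\approx$ for equality up to an error bounded by $C_an^{-1/2}(1+|Y|)^3$, and evaluate $\zeta,\zeta',\xi$ at $X$. Taking differences gives
$$\sqrt n\,D_1F\approx1+\tau\zeta',\qquad\sqrt n\,u_1\approx1,\qquad D_2F\approx-2\tau\zeta,\qquad n\,u_2=\xi-\tau\zeta/2 .$$
Since $2\zeta\xi=\zeta'$,
$$T=n(u_1D_1F+u_2D_2F)\approx1+\zeta^2,\qquad\langle(DF)^2,|u|\rangle\approx4\zeta^2\,|\xi-\tau\zeta/2|\le2\zeta|\zeta'|+2\zeta^3 .$$

Let $n\to\infty$ with $a$ fixed. All moments of $X$ and $Y$ stay bounded, and $(X,\tau)$ converges in law to $(Z,\tau_\infty)$, where $\tau_\infty$ is an independent symmetric sign. We have $\zeta\le3a$, while $\zeta'$ is bounded uniformly in $a$ and supported in $[-Ca,Ca]$. Therefore
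$$\limsup_{n\to\infty}\Big(\alpha+\mathbb E\big[(1+|F|)\langle(DF)^2,|u|\rangle\big]\Big)\le Ca^2 .$$

On the other hand, $F$ converges in law to $Z+\tau_\infty\zeta(Z)$. This limit equals $2a$ on the event $\{\tau_\infty=1,\ |Z|\le a/2\}$, so it has an atom of mass at least $\frac12\mathbb P(|Z|\le a/2)$. Since $\Phi$ is continuous,
$$\liminf_{n\to\infty}d_K\ge\tfrac14\,\mathbb P(|Z|\le a/2)\ge ca .$$
Taking $n$ large completes the proof. ∎
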